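# Spin Singlet Ordering Proved for Repulsive Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that spin-½ electrons in one half-filled band on the square lattice, with on-site repulsion $U$, nearest-neighbor repulsion $V$ and exchange $J$, can have singlet d-density long-range order. The result concerns the exact Gibbs state of a real, translation-invariant, finite-range Hamiltonian whose interaction is repulsive in every two-electron channel. It holds at all sufficiently weak couplings in an explicit window, and at all temperatures up to any fixed fraction of the mean-field transition temperature. The staggered current is asymptotically at least its mean-field value. The proof needs a flattened band: the dispersion is an odd power $m\ge5$ of a slightly anisotropic nearest-neighbor dispersion.

---

Nayak and Wilczek [1] argued that short-range repulsion can pair particles with holes in a spin singlet d-wave at $Q=(\pi,\pi)$. The state carries staggered plaquette currents. It was known earlier as the orbital antiferromagnet or flux phase [2], and later became a candidate for the cuprate pseudogap [3]. The argument of [1] is a mean-field comparison, and later Hartree–Fock and renormalization group studies find or lose the phase depending on the approximation [4,5]. Current order has been seen numerically in ladders, bilayers and SU($N$) models with $N>2$ [6], but it has been hard to construct a model that manifestly has it [7]. The nearest rigorous results concern an optimized external flux [8], or other orders with many flavors [9] or at strong coupling [10]. We know of no proof of d-density order for repulsive spin-½ electrons. Here we give one, with the interaction of [1] and a modified hopping.

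## 1. Analysis

On an $L\times L$ torus let $e(k)=-(\cos k_1+r\cos k_2)$, with $0<r<1$, and let $m\ge5$ be odd. The Hamiltonian is

$$H=\sum_{k,\alpha}e(k)^m\,n_{k\alpha}+\lambda\sum_bW_b ,\tag{1}$$

where $b$ runs over sites $x$ and nearest-neighbor bonds $xy$, and

$$W_x=U(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12),$$

$$W_{xy}=V(n_x-1)(n_y-1)+J\,\vec S_x\cdot\vec S_y+(V+\tfrac34J)\,\gamma^0_{xy}\sum_\alpha(c^\dagger_{x\alpha}c_{y\alpha}+{\rm h.c.}).$$

Here $\vec S=\frac12c^\dagger\vec\tau c$, with $\vec\tau$ the Pauli matrices, and $\gamma^0_{xy}=\int_{e<0}\cos k\cdot(x-y)\,d^2k/(2\pi)^2$. The last term is a real nearest-neighbor hopping that keeps the Fermi curve at $e=0$. It makes $W_b$ normal ordered relative to the Fermi sea, up to a constant. Particle-hole symmetry gives half filling.

Put $\lambda=a^{m-1}$, and measure energy and temperature in units of $a^m$. The kinetic energy becomes $h=p^m$ with $p=e/a$, and the interaction becomes $a^{-1}\sum W_b$. For a one-body operator $A$ write $\hat A=\sum A_{xy}c_x^\dagger c_y$, and let $\|A\|_1,\|A\|_2$ be its trace and Hilbert–Schmidt norms. A state $\sigma$, always even, has free energy $F(\sigma)=\langle H\rangle_\sigma-TS(\sigma)$ and one-body density matrix $\frac12+\Gamma$.

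The two d-density states $\omega_\pm$ are the Gibbs states of $h+\Phi_\pm$, where

$$\Phi_\pm=\pm iD\,(-1)^x,\qquad D=\Delta\,d(k),\qquad d(k)=\frac{\cos k_2-r\cos k_1}{1+r^2}.$$

Both $h$ and $D$ anticommute with $(-1)^x$. Therefore

$$\Gamma_\pm=-2G\,(h+\Phi_\pm),\qquad G=\frac{\tanh(E/2T)}{4E},\qquad E=\sqrt{h^2+D^2}.\tag{2}$$

On the Fermi curve $(\cos k_1,\cos k_2)=(-r,1)\,d$. Define

$$I_n=\int d\nu\int_{-\infty}^{\infty}dp\;d^{\,n}\,G\Big|_{E^2=p^{2m}+\Delta^2d^2},\qquad d\nu=\frac{dk_2}{2\pi^2\sqrt{1-r^2d^2}},\quad |k_2|\le\pi .$$

The gap equation is

$$(4V+3J)(1+r^2)\,I_2=1 .\tag{3}$$

The integral $I_2$ decreases in $T$ and in $\Delta$. It is proportional to $T^{1/m-1}$ at $\Delta=0$ and to $\Delta^{1/m-1}$ at $T=0$. So (3) defines a temperature $T_c>0$ and, below it, a unique $\Delta(T)>0$. For $T\le T_1<T_c$, $\Delta$ is bounded above and away from zero.

Next consider the competing orders. Suppose the density matrix of a quasi-free state differs by $O$ from the one used for normal ordering. Write its site and bond entries as $\frac12(o+\vec o\cdot\vec\tau)$. Apart from pairing, the site and bond energies are

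$$\tfrac U4(o_x^2-\vec o_x^{\,2}),\qquad Vo_xo_y+\tfrac J4\vec o_x\cdot\vec o_y-\tfrac{4V-J}8|\vec o_{xy}|^2-\tfrac{4V+3J}8|o_{xy}|^2 .\tag{4}$$

Their sum is at least $-\sum_iv_i\|O^i\|_2^2$, where the four orthogonal parts $O^i$ are:

- site charge, with $v_1=(8V-U)/2$;
- site spin, with $v_2=(U+2J)/2$;
- bond triplet, with $v_3=(4V-J)/8$;
- bond singlet, with $v_4=(4V+3J)/8$.

These combinations are familiar from mean field theory [5]. We assume $U,V,J>0$ and

$$4V\ge3J,\qquad \kappa\,(4V+3J)>\max(8V-U,\;U+2J),\qquad \kappa=\frac{1+r^2}2\,\frac{\int|d|^{1+1/m}d\nu}{\int|d|^{-1+1/m}d\nu}.\tag{5}$$

The first condition makes the two-electron energies $U$, $V+J/4$ and $V-3J/4$ nonnegative. We have $\kappa<1$, and $\kappa\to1$ as $r\to1$ because $\nu$ concentrates at $|d|=1$. So the second condition holds for $r$ near 1 whenever

$$4V-3J<U<4V+J .$$

Conditions (5) force $v_i>0$ and $\kappa>2/3$. Rescaling $p$ shows that $|d|^{1-1/m}\int G\,dp$ increases with $|d|$, which gives $(1+r^2)I_2\ge2\kappa I_0$. Hence, with margins uniform in $T$,

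$$I_0<\frac1{4v_1},\qquad I_0<\frac1{4v_2},\qquad 2I_0<2(1+r^2)I_2=\frac1{4v_4}<\frac1{4v_3}.\tag{6}$$

Let $C_x$ be the sum of $i\sum_\alpha(c^\dagger_{y\alpha}c_{y'\alpha}-{\rm h.c.})$ over the oriented bonds $yy'$ around the plaquette at $x$. The order parameter is $\mathcal O=L^{-2}\sum_x(-1)^xC_x$.

**Theorem.** *Assume (5), and fix $T_1<T_c$ and $\varepsilon>0$. There is $\lambda_0>0$ such that for all $0<\lambda<\lambda_0$ and $0<T\le T_1$ the Gibbs state $\rho$ of (1) satisfies*

$$\liminf_{L\to\infty}\langle\mathcal O^2\rangle_\rho\ \ge\ (1-\varepsilon)\,j_*^2,\qquad j_*=\frac{16(1+r)\,a\,\Delta(T)}{(1+r^2)(4V+3J)} .$$

*The limit is taken through multiples of $\ell=2\lceil1/a\rceil$.*

The large parameter in the proof is the number of active modes in an $\ell\times\ell$ cell, which is of order $1/a$. We first show that Hartree–Fock theory is accurate to $o(1/a)$ per cell, and that in this theory a domain wall costs a multiple of $1/a$ per cell. We then confine the error to the neighborhood of the wall, so that a Peierls argument applies.

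### Notation

Constants $c,C$, and those implied by $\lesssim$, depend only on $U,V,J,r,m,T_1$ unless we say otherwise. The symbol $o(1)$ refers to $a\to0$, uniformly in $T\le T_1$. We take $L$ large after fixing $a$ and $T$, so momentum sums may be replaced by integrals.

Since $G\le1/4E$, dominated convergence gives $a^{-1}\int Gu\,d^2k/(2\pi)^2=\int d\nu\int dp\,Gu+o(1)$ for continuous $u$. (Near the nodes, use $p,d$ as coordinates.) With (3), the bond entries of $G\Phi_+$ are thus those of $a\Phi_+/4v_4$, up to $o(a)$. In particular $|\langle\mathcal O\rangle_{\omega_\pm}|=(1+o(1))j_*$. The bond entries of $-2Gh+\frac12{\rm sgn}\,h$ are $o(a)$, because the limiting integrand is odd in $p$.

Ordering relative to $\omega_\pm$, and using (4), we get

$$a^{-1}W_b=a^{-1}{:}W_b{:}_\pm+\hat\Phi_{\pm,b}+{\rm const}+o(1)\cdot({\rm bilinears\ on\ }b{\rm\ ordered\ relative\ to\ }\omega_\pm).\tag{7}$$

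Here ${:}W_b{:}_\pm$ is the Wick-ordered quartic part, and $\Phi_{\pm,b}$ is the part of $\Phi_\pm$ on $b$. The constant is the same for both signs.

Tile the torus by cells $B$ of side $\ell$. A *pattern* $s$ assigns a sign to each cell, and $\partial s$ is the set of edges between cells of opposite sign. Each $b$ takes the sign $s(b)$ of the cell containing its lower left end. A *weight* is a family $|\chi_b|\le2$ that changes by $O(a)$ between neighboring $b$. Put

$$\Phi_s=\sum_b\Phi_{s(b),b},\qquad W[\chi]=a^{-1}\sum_b\chi_b\,{:}W_b{:}_{s(b)},\qquad F_s(\sigma)={\rm Tr}(h+\Phi_s)\Gamma-TS(\sigma)-\Omega ,$$

with $\Omega$ chosen so that $F_+(\omega_+)=0$.

A *collective variable* is a Hermitian quadratic operator, with pair terms and a bounded constant allowed. It must be supported in a box of side $O(\ell)$, and its kernels $x$ must satisfy

$$\|x\|_1=O(1),\qquad \|(1+|h|)\,x\,(1+|h|)\|=O(a).$$

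Such operators are bounded. Their mutual commutators, and their variances in quasi-free states, are $O(a)$.

Since $p$ is $a^{-1}$ times a combination of unit shifts, commuting it with a function replaces the function by $a^{-1}$ times its differences. So $(1+|h|)\theta(1+|h|)^{-1}$ is bounded when $\theta$ is smooth on the scale $\ell$.

To detect the sign of the order in $B$, take such a bump $\theta_B\ge0$, equal to 1 on the middle third of $B$ and vanishing within $\ell/10$ of its boundary. Let $P_0=1(|p|<1)$, and set

$$A_B=\theta_BP_0\theta_B,\qquad x_B=-a(A_B\Phi_++\Phi_+A_B),\qquad X_B=\hat x_B .$$

The $X_B$ are commuting collective variables, odd under complex conjugation. By (2), $\langle X_B\rangle_{\omega_\pm}=\pm\xi$ with $\xi=4a\,{\rm Tr}A_BGD^2$. In momentum space this trace has a nonnegative integrand, and momentum transfers below $ca$ already give $\xi\ge c_1>0$.

Fix a smooth function $0\le\varphi\le1$, equal to 0 on $[0,\infty)$ and to 1 below $-c_1/2$. For a set $Z$ of cells, disagreement with $s$ is measured by

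$$\Pi_Z=\sum_{B\in Z}\varphi(s_BX_B).$$

### Modes far from the Fermi curve

For $i\ge1$ let $P_{\pm i}=1(2^{i-1}\le\pm p<2^i)$, so that $\|P_{\pm i}\delta_x\|^2\lesssim a2^i$. With spin summed, define the local excitation energy

$$K_x=a+\sum_{i\ge1}\sum_{j=0}^m2^{im}\big[c^\dagger(u^+)c(u^+)+c(u^-)c^\dagger(u^-)\big],\qquad u^\pm=(2^{-i}p)^jP_{\pm i}\delta_x .$$

**Lemma 1.** *The following hold in every state.*

*(a) For any pattern $t$ and any $0\le w_x\le1$, $\ \sum w_x\langle K_x\rangle\lesssim F_t-\min F_t+a\sum w_x$. In particular $\langle K_x\rangle_{\omega_\pm}\lesssim a$.*

*(b) A bilinear on $b$, ordered relative to the sea or to $\omega_\pm$, has expectation $O(\sum_{x\in b}\langle K_x\rangle)$. Deleting the shells $|i|>n$ from the sea-ordered $a^{-1}W_b$ changes its expectation by $O(2^{-n}\sum_{x\in b}\langle K_x\rangle)$.*

*(c) Let $\theta$ be real, with $a^{-j}|\nabla^j\theta(y)|\le\beta_x$ for $1\le j\le4m$ and $|y-x|\le4m$. Then $\mathcal I=[\theta,[\theta,h]]$ satisfies $|\langle\hat{\mathcal I}\rangle|\lesssim\sum\beta_x^2\langle K_x\rangle$.*

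*Proof.* Let $P,P'$ be spectral projections of $A,A'$ onto opposite sides of a gap of width $g$. Integrating the derivative of $e^{\mp tA}PYP'e^{\pm tA'}$ gives, in operator or trace norm,

$$\|PYP'\|\le g^{-1}\|P(AY-YA')P'\| .\tag{8}$$

(a) Up to a constant, $\sum w_xK_x=\hat A$, where $A$ commutes with the shells and has norm $O(2^{im})$ on $P_{\pm i}$. For small $c$, the operator $h-cA$ keeps its sign on each of these shells and has modulus $\gtrsim2^{im}$ there.

Let $\sigma'$ be the Gibbs state of $h-cA+\Phi_t$. Apply (8) with $Y=1$ to $h-cA$ and $h-cA+\Phi_t$. Since $\Phi_t$ and $T$ are bounded, the particle occupation of $P_i$ and the hole occupation of $P_{-i}$ in $\sigma'$ are $O(2^{-2im})$ in norm. Thus $\langle K_x\rangle_{\sigma'}\lesssim a$. The Gibbs principle gives $F_t-c\sum w\langle K\rangle\ge\min F_t-c\sum w\langle K\rangle_{\sigma'}$, which is (a).

(b) Expand a sea-ordered monomial in shells. A factor from the highest shell $\pm i$ can be moved to act as an annihilator on the bra or the ket, where it gives $(2^{-im}\langle K\rangle)^{1/2}$. Each other factor, summed over shells up to that one, has norm $O((a2^i)^{1/2})$. For the quartic term the result is $\sum_{i>n}2^{-i(m-3)/2}(a\langle K\rangle)^{1/2}\lesssim2^{-n}\langle K\rangle$. Bilinears are bounded in the same way, and changing their ordering costs $O(a)$.

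(c) Moving powers of $p$ to the left gives $\mathcal I=\sum_{j<m}p^jb_j$. The $b_j$ and their first $m+1$ commutators with $p$ have finite range and entries $O(\beta_x^2)$ near $x$.

The expectation of $\hat{\mathcal I}$ in the sea is $-2\sum|\theta_{kk'}|^2(|h_k|+|h_{k'}|)$, with $k$ inside the sea and $k'$ outside. For such pairs

$$|h_k|+|h_{k'}|\lesssim\frac{|p_k-p_{k'}|^2+|p_k-p_{k'}|^{m+3}}{1+p_k^2}.$$

So the sum is bounded by $\|(1+p^2)^{-1/2}{\rm ad}_p^{\,n}\theta\|_2^2$ with $n=1$ and $n=(m+3)/2$. Both are $O(a\sum\beta^2)$.

Split the sea-ordered remainder into blocks $P_ip^jb_jP_{i'}$, and put $\bar\imath=\max(|i|,|i'|)$. For $|i-i'|\le1$, the Schwarz inequality gives $O(2^{-\bar\imath}\sum\beta^2\langle K\rangle)$; the blocks containing $P_0$ are simply bounded in norm. For $|i-i'|\ge2$ the gap is $\gtrsim2^{\bar\imath}$. Applying (8) $m+1$ times bounds the trace norm by $C\,2^{(m-1)\bar\imath}\,2^{-(m+1)\bar\imath}\,a2^{\bar\imath}\sum\beta^2$. Both bounds are summable. ∎

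### Reduction to quasi-free states

The next step cuts the Fermi curve into sectors, which act like flavors [11]. It ends with the source argument of Bogoliubov Jr. [12].

**Lemma 2.** *Let $\mathsf H=\hat k+W[\chi]+\Pi_Z/a$, where $k$ is Hermitian, $\|k(1+|h|)^{-1}\|\lesssim1$, and $\chi$ and $Z$ are supported in a set $\Lambda$ of cells. For each $\epsilon>0$ and all small $a$, uniformly in these data,*

$$\min_\sigma\big(\langle\mathsf H\rangle-TS\big)\ \ge\ \min_{\sigma\ {\rm quasi\text{-}free}}\Big(\langle\mathsf H\rangle-TS-\epsilon\sum_{x\in\Lambda}\langle K_x\rangle\Big).$$

*Pairing is allowed on the right.*

*Proof.* Constants in this proof may depend on $\epsilon$. By Lemma 1(b) we may delete the shells beyond some fixed $n$, at the cost of $\frac\epsilon4\sum_\Lambda K_x$. We absorb this cost into $\hat k$, together with the bounded one-body terms that come from undoing the ordering.

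After a partition of unity, the quartic part consists of $O(|\Lambda|)$ terms

$$a^{-1}\mathcal M,\qquad \mathcal M=\sum_xg(x)\,\psi_1\psi_2\psi_3\psi_4(x).$$

Here $g$ is a weight supported in a box of side $2\ell$. Each $\psi$ is a creation or annihilation field restricted to $|p|<2^n$, of norm $O(\sqrt a)$. We claim that, to any fixed accuracy in norm, $\mathcal M$ is a quadratic polynomial in a bounded number of collective variables.

*Sectors.* The Fermi curve consists of $\pm\mathcal C$ and $Q\pm\mathcal C$, where $\mathcal C$ is the arc $k_1=\arccos(-r\cos k_2)$, $|k_2|\le\pi/2$. The slope of $\mathcal C$ is strictly monotone. Cut $\mathcal C$ into $N$ arcs of equal length in $k_2$, and shrink them slightly to disjoint closed arcs $\mathcal C_j$. *Sector* $j$ consists of the four images of $\mathcal C_j$. Different sectors have disjoint sets of tangent directions.

Write each $\psi$ as a sum of $4N$ pieces and a remainder. A piece is cut off by a smooth function of $p$ times a smooth function of $k_2$ supported in one arc. We can arrange that each piece, and the remainder, has squared norm $O(a/N)$. Dropping the remainders changes $\mathcal M$ by $O(N^{-1/2})$. Now fix $N$ and expand.

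*Terms in which some sector occurs once.* Let $\psi_1$ be the lone piece and $\Theta_x$ the product of the other three. Write $\psi_1(x)=\sum_yf(x-y)\tilde\psi(y)$, where $\tilde\psi$ is the field with a sharp cutoff in $p$. The term equals $\sum_y\tilde\psi(y)\Xi_y$, with $\Xi_y=\sum_xf(x-y)g(x)\Theta_x$. Moreover

$$\sum_y\Xi_y^\dagger\Xi_y\le\sum_y\{\Xi_y^\dagger,\Xi_y\}=\sum_{x,x'}f_1(x-x')\,g(x)g(x')\,\{\Theta_x^\dagger,\Theta_{x'}\},$$

where $f_1$ is the autocorrelation of $f$. The last anticommutator is a sum of at most nine terms of norm $O(a^2|f_2(x-x')|)$, where each contraction $f_2$ belongs to a different sector from $f_1$.

Both kernels are $O(a)$. Integration by parts along the level curves of $e$ improves this to $O(a(1+|x-x'|)^{-3})$ in directions away from the normals of the sector. Every direction is away from the normals of one of the two sectors. So $\sum|f_1f_2|=O(a^2)$, and $\|\sum\Xi^\dagger\Xi\|=O(a^2)$.

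By the Schwarz inequality, the sites $y$ within $a^{-1/4}\ell$ of the box contribute $O(a^{1/4})$. Since $\sum|u|^2|f(u)|^2=O(1/a)$, the other sites make up a part of $\psi_1(x)$ of norm $O(a^{3/4})$, and they also contribute $O(a^{1/4})$. These terms therefore vanish as $a\to0$.

*Paired terms.* There remain $O(N^2)$ terms $\sum_xg(x)A(x)A'(x)$, each of norm $O(N^{-2})$, where $A$ and $A'$ are bilinears in sectors $j$ and $j'$. Smoothing $g$ so that its momenta satisfy $|q|\le Na$ costs $O(1/N)$ in total.

Modulo $Q$, the momenta of $A(x)$ lie within $O(a)$ of $\mathcal C_j-\mathcal C_j$ or of $\pm(\mathcal C_j+\mathcal C_j)$. Call $A$ *forward* in the first case. If $A$ is not forward, momentum conservation requires $2k_2^{(j)}$ to be within $O(1/N)$ of $0$ or of $\pm2k_2^{(j')}$ modulo $\pi$, where $k^{(j)}$ is the midpoint of $\mathcal C_j$. This allows only $O(N)$ pairs $(j,j')$. We drop these, their counterparts for $A'$, and the pairs $j=j'$, at a cost $O(1/N)$.

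Now let both factors be forward, with $j\ne j'$. Their offsets by $Q$ must agree, and we remove them with a common factor $(-1)^x$. A chord of an arc is parallel to one of its tangents, so $\mathcal C_j-\mathcal C_j$ and $\mathcal C_{j'}-\mathcal C_{j'}$ lie in closed cones that meet only at 0. Hence only momenta $|q|\le C_Na$ contribute. We may thus replace $A$ and $A'$ by their convolutions with a smooth kernel of width comparable to $1/(C_Na)$, and then restore $g$.

After this convolution, $A(x)/a$ is norm-Lipschitz on the scale $\ell$. Its kernel has trace norm $O(1)$, operator norm $O(a)$, and bounded $p$. Approximate the sum over $x$ by a Riemann sum, and cut each kernel off smoothly at a large multiple of $\ell$. The error of this cutoff is small by the second-moment bound on $f$ used above. The Hermitian and anti-Hermitian parts of the resulting operators give collective variables, which proves the claim.

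*Sources.* By polarization, and up to an arbitrarily small multiple of $|\Lambda|/a$, the Hamiltonian is now $\hat k+a^{-1}\sum_{i=1}^{\mathcal N}u_i(X_i)$. The $u_i$ are smooth, $\mathcal N=O(|\Lambda|)$, and the supports of the collective variables $X_i$ have bounded overlap.

Add $\sum\eta_iX_i$ with $|\eta_i|\le a^{-1/2}$, which costs $O(\mathcal Na^{-1/2})$. The free energy is concave in each $\eta_i$, with bounded derivative. Averaging over $\eta$ therefore gives a choice for which the susceptibilities $\mathsf x_i=-\partial^2F/\partial\eta_i^2$ satisfy $\sum\mathsf x_i=O(\mathcal Na^{1/2})$.

In the Gibbs state of the resulting Hamiltonian $\mathsf H'$, the Falk–Bruch inequality [13] gives

$${\rm Var}\,X_i\le T\mathsf x_i+\tfrac12\big(\mathsf x_i\,\langle[X_i,[\mathsf H',X_i]]\rangle\big)^{1/2}.$$

The double commutator is $O(1)$, so $\sum{\rm Var}X_i=O(\mathcal Na^{1/4})$. Replace this state by the quasi-free state with the same two-point functions. The entropy does not decrease, and the energy changes by $O(\mathcal Na^{-3/4})$. Finally undo the approximations, which are all operator inequalities, and use $K_x\ge a$. ∎

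### The cost of a wall in the local problem

**Lemma 3.** *There is $c_0\in(0,1)$ with the following property. Let $Z\subset\Lambda$ contain all cells adjacent to $\partial s$. Let $\chi,g$ be weights with values in $[0,1]$, supported in $\Lambda$, and let $0\le w_x\le1$. Let $n_g$ count the cells outside $Z$ that meet the support of $g$. For each $\epsilon>0$ and all small $a$, every state satisfies*

$$F_s+\big\langle W[\chi+c_0g]+\Pi_Z/a\big\rangle\ \ge\ \frac{c_0|\partial s|}a+c_0\sum w_x\langle K_x\rangle-a\sum w_x-\frac{n_g+\epsilon|\Lambda|}a .\tag{9}$$

*If $s\equiv+$ and $Z$ is the whole torus, one may add $\delta\,{\rm Tr}A(\Gamma-\Gamma_+)-C\delta^2aL^2$ on the right. Here $|\delta|\le1$, and $A$ is any Hermitian nearest-neighbor operator with bounded entries.*

*Proof.* By Lemma 2, whose error merely adds a small multiple of $1_\Lambda$ to $w$, it suffices to treat quasi-free states. Their pairing energy is nonnegative, because each $W_b$ is repulsive and the weights are nonnegative. We drop it.

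*An identity.* We use convexity in $\Gamma^2$, in the manner of Kennedy and Lieb [14]. The entropy satisfies $-S\ge{\rm Tr}\,\varsigma(\Gamma^2)$, where

$$\varsigma(y)=\sum_\pm(\tfrac12\pm\sqrt y)\log(\tfrac12\pm\sqrt y),\qquad \varsigma'(y)=\sum_{n\ge0}\frac{2(4y)^n}{2n+1}.$$

From (2), $T\varsigma'(\Gamma_+^2)=1/4G$. Let $\mathcal B$ be the remainder of the first-order expansion of $T\,{\rm Tr}\,\varsigma(\Gamma^2)$ about $\Gamma_+^2$. The series shows that $\varsigma''\ge\varsigma'$, so the scalar remainder about $y_0$ is at least $\frac14\varsigma'(y_0)(y-y_0)^2$. Expanding in the two eigenbases gives

$$\mathcal B\ge\tfrac1{16}{\rm Tr}\,G^{-1}(\Gamma^2-\Gamma_+^2)^2 .\tag{10}$$

For any Hermitian $\Phi$ put $Y=\Gamma+2G(h+\Phi)$ and $\mathcal R(\Phi)=\frac14\|G^{-1/2}Y\|_2^2$. Expanding the square, and fixing the constant at $(\Phi_+,\Gamma_+)$, we find

$${\rm Tr}(h+\Phi)\Gamma+T\,{\rm Tr}\,\varsigma(\Gamma^2)-\Omega=\mathcal R(\Phi)+\mathcal B-{\rm Tr}\,G\big[(h+\Phi)^2-E^2\big].\tag{11}$$

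*Selection of the channel.* Let $\Gamma^s$ have the entries of $\Gamma_{s(b)}$ on each $b$. Let $O$ be $\Gamma-\Gamma^s$ restricted to the sites and bonds of $\Lambda$. Choose $\Psi^i=-2v_iO^i/a$ and $\Phi=\Phi_s+\Psi$. By (4) and the slow variation of $\chi$,

$$\langle W[\chi]\rangle\ge-a^{-1}\sum_i(v_i+O(a))\|O^i\|_2^2={\rm Tr}\,\Psi O+a\sum_i\frac{\|\Psi^i\|_2^2}{4v_i}-o(a)\|\Psi\|_2^2 .$$

Add this to $F_s$ and use (11). On sites and bonds, $\Gamma^s=-2Gh-a\Phi_s/2v_4+o(a)$. The terms in $Gh$ then cancel exactly, since $\Phi_s$ is antisymmetric and so ${\rm Tr}\,Gh\Phi_s=0$.

The trace ${\rm Tr}\,G\Phi^2=\sum_x\langle\Phi\delta_x,G\Phi\delta_x\rangle$ involves $G$ only on the five sites $x$, $x\pm e_j$. There $G=a\mathcal G+o(a)$, and $\mathcal G$ has three blocks:

- on the central site it equals $I_0$;
- on odd combinations of the neighbors it is at most $2I_0$;
- on even combinations it has eigenvalues $0$ and $1/4v_4$, the latter with eigenvector $D\delta_x$.

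Sites outside $\Lambda$ contribute nothing to ${\rm Tr}\,G(\Phi^2-\Phi_+^2)$. Therefore

$$F_s+\langle W[\chi]\rangle\ge\mathcal R(\Phi)+\mathcal B+a\Big[\sum_i\frac{\|\Phi^i\|_2^2}{4v_i}-\sum_x\langle\Phi\delta_x,\mathcal G\Phi\delta_x\rangle\Big]-o(a)\big(\|\Psi\|_2^2+\ell^2|\Lambda|\big).$$

Project each $\Phi\delta_x$ onto the spin-independent multiples of $D\delta_x$. This writes $\Phi=D\zeta+\Phi^\perp$, with $\zeta$ a complex function. By (6) the bracket is at least $c\|\Phi^\perp\|_2^2$. Thus

$$F_s+\langle W[\chi]\rangle\ge c\,\mathcal E-o(a)\big(\|\Psi\|_2^2+\ell^2|\Lambda|\big),\qquad \mathcal E=\mathcal R(\Phi)+\mathcal B+a\|\Phi^\perp\|_2^2 .\tag{12}$$

Let $z=\zeta$ on even sites and $z=\bar\zeta$ on odd sites, so that $\Phi_\pm$ corresponds to $z=\pm i$. Below we repeatedly use $\|Af\|_2^2\lesssim\|A\|_2^2\int|f|^2$, valid for a nearest-neighbor operator $A$ and a multiplier $f(k)$.

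*Stiffness.* We show that

$$a\sum_q\min(1,q^2/a^2)\,|\hat z(q)|^2\lesssim\mathcal E .\tag{13}$$

Hermiticity of $\Phi$ gives $\sum_{\langle xy\rangle}|z_x-z_y|^2\lesssim\|\Phi^\perp\|_2^2$. This settles $|q|\ge q_0$ for any fixed $q_0$.

For small $q$ use $Y-Y^\dagger=2[G,\Phi]$. Let $P=1(|d|\ge\frac14)$, on which $G$ is bounded. Then $\|P[G,D\zeta]P\|_2^2\lesssim\mathcal E$. The left side equals $\sum_qM(q)|\hat\zeta(q)|^2$, where

$$M(q)=2\int P(k)P(k-q)\,D_k^2\,\big(G(k)-G(k-q)\big)^2\,\frac{d^2k}{(2\pi)^2}.$$

Since $M$ is even and $Q$-periodic, $\zeta$ may be replaced by $z$.

Short arcs of the Fermi curve around $k_2=\pm\pi/3$ have independent normals. Near one of them, the shift by $q$ changes $p$ by an amount comparable to $|q|/a$ and of fixed sign, while it changes $d$ by $O(|q|)$. Restrict $k$ to $1\le|p|\le2$ near that arc, on the side where $|p|$ increases. On this set, of measure $\gtrsim a$, $G$ drops by at least $c\min(1,|q|/a)$ if $q_0$ is small. This proves (13).

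*Amplitude and phase.* Let $f_\pm(k)$ be smooth bumps in $(p,d)$, supported in $1\le\pm p\le2$, $\frac12\le d\le\frac34$. Put $u_y=f_\pm\delta_y$. Both $\|u_y\|^2$ and $\|\Gamma_+u_y\|^2$ are comparable to $a$, so (10) gives

$$\sum_y\big(\|\Gamma u_y\|-\|\Gamma_+u_y\|\big)^2\lesssim\|(\Gamma^2-\Gamma_+^2)f_\pm\|_2^2\lesssim\mathcal E .$$

Next, $\Gamma u_y=Y^\dagger u_y-2(h+\bar\zeta D+\Phi^{\perp\dagger})Gu_y$. Drop $Y^\dagger$ and $\Phi^{\perp\dagger}$, and freeze $z$ at the value $z_y$. The squared errors sum to $O(\mathcal E)$. For the freezing this follows from (13), because the symbol $DGf_\pm$ has squared $L^2$ norm $O(a)$ and its gradient has squared $L^2$ norm $O(1/a)$.

For constant $z$,

$$(h+D\zeta)^2=E^2+2\,{\rm Re}\,z\;hD+(|z|^2-1)D^2 .$$

The frozen vector therefore has squared norm $\|\Gamma_+u_y\|^2+a[\pm\alpha_\pm{\rm Re}\,z_y+\alpha'_\pm(|z_y|^2-1)]$, with $\alpha_\pm,\alpha'_\pm$ between $c$ and $C$. For at least one sign, its norm differs from $\|\Gamma_+u_y\|$ by at least

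$$c\sqrt a\;\frac{|{\rm Re}\,z_y|+\big||z_y|^2-1\big|}{1+|z_y|}\ \gtrsim\ \sqrt a\;{\rm dist}(z_y,\{\pm i\}).$$

Hence $a\sum_y{\rm dist}(z_y,\{\pm i\})^2\lesssim\mathcal E$.

*Signs.* By (13), $a\sum_x|z_{x+y}-z_x|^2\lesssim\mathcal E$ for $|y|\le2\ell$. Define a pattern $t$ by taking $it_B$ to be the point of $\{\pm i\}$ nearest to the mean of $z$ on $B$. Averaging over $y$ gives $a\sum_B\sum_{x\in B}|z_x-it_B|^2\lesssim\mathcal E$. Taking $y=\ell e_j$ then counts the sign changes. So

$$a\|\Phi-\Phi_t\|_2^2+|\partial t|/a\lesssim\mathcal E .\tag{14}$$

Since $\Psi$ is supported in $\Lambda$, (14) reduces the error in (12) to $o(1)(\mathcal E+|\Lambda|/a)$.

Apply (11) with $\Phi_t$ to the unpaired quasi-free state with the same $\Gamma$. It gives $F_t-\min F_t\le\mathcal R(\Phi_t)+\mathcal B\lesssim\mathcal E$. By Lemma 1(a), $\sum w\langle K\rangle\lesssim\mathcal E+a\sum w$.

To compare $t$ with $s$, write

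$$\langle X_B\rangle-t_B\xi={\rm Tr}\,x_BY-2\,{\rm Tr}\,x_BG(\Phi-t_B\Phi_+).$$

The $x_B$ have disjoint supports, and $\|x_BG^{1/2}\|_2^2\lesssim a$. Bessel's inequality for the first term and Schwarz's for the second give

$$\sum_B(\langle X_B\rangle-t_B\xi)^2\lesssim a\mathcal R(\Phi)+a^2\|\Phi-\Phi_t\|_2^2\lesssim a\mathcal E .$$

If $t_B\ne s_B$, then either $|\langle X_B\rangle-t_B\xi|\ge c_1/2$ or $\langle\varphi(s_BX_B)\rangle\ge1-O(a)$. So the number of cells in $Z$ with $t_B\ne s_B$ is $O(a\mathcal E+\langle\Pi_Z\rangle)$. Together with (14), this yields

$$\frac{|\partial s|}a+\frac1a\sum_{g_b\ne0}|O_b|^2+\sum w\langle K\rangle\lesssim\mathcal E+\frac{\langle\Pi_Z\rangle+n_g}a+a\sum w ,$$

where $O_b$ denotes the entries of $O$ among the sites of $b$. By (4), the second term controls $-\langle W[g]\rangle$. Multiplying by a small constant and using (12) gives (9).

For the last assertion, $\mathcal R(\Phi_+)=\frac14\|G^{-1/2}(\Gamma-\Gamma_+)\|_2^2$ is then $O(\mathcal E+\langle\Pi_Z\rangle/a)$, and $|{\rm Tr}A(\Gamma-\Gamma_+)|^2\lesssim aL^2\mathcal R(\Phi_+)$. ∎

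### The cost of a wall in the exact problem

The error in (9) is proportional to $|\Lambda|$, so Lemma 3 cannot detect a single wall on the whole torus. The next lemma has no volume error.

**Lemma 4.** *There is $R$ such that, for all small $a$, every pattern $s$ and every state $\sigma$ satisfy*

$$F(\sigma)-F(\rho)+\langle\Pi_Z\rangle_\sigma/a\ \ge\ c_0|\partial s|/2a ,\tag{15}$$

*where $Z$ consists of the cells within $R$ cell lengths of $\partial s$.*

*Proof.* Assume $\partial s\ne\emptyset$. We remove the wall by splicing $\sigma$ to its complex conjugate $\bar\sigma$, a form of Fock space localization [15]. We then average over the position of the splice, as in the hole-filling method [16].

*Corridors.* Measure distance in cell lengths. Put $u(y)=\sum_{y'}(1+|y-y'|^2)^{-2}$, summed over the periodically repeated midpoints of the edges of $\partial s$. Let $\delta(y)$ be one plus the distance to these points. Then $\delta^{-4}\le u\lesssim\delta^{-2}$ and $|\nabla^ju|\lesssim u\delta^{-j}$. For a small $\eta>0$, the function $\varrho=u^{-\eta}$ satisfies

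$$\delta^{2\eta}\lesssim\varrho\le\delta^{4\eta},\qquad |\nabla^j\varrho|\lesssim\eta\varrho/\delta\le\eta .$$

For $n\ge1$ let $\vartheta_n$ be a fixed smooth function of $\varrho-n$ that falls from $\pi/2$ to $0$ between $\frac13$ and $\frac23$. Put $\theta=\cos\vartheta_n$, $\theta'=\sin\vartheta_n$ and $\theta_\pm=\theta\,1(s=\pm)$. These are smooth, because $\theta$ vanishes near $\partial s$. They satisfy the hypothesis of Lemma 1(c) with

$$\beta_n=C\eta\,(\varrho/\delta)\,1(n<\varrho<n+1).$$

*Splicing.* Take four copies of the lattice, with fields $c_1,\dots,c_4$, in the product of the states $\sigma,\bar\sigma,\omega_+,\omega_-$. Since $\theta_+\theta_-=0$, the following transformation is orthogonal at each site:

$$c_1'=\theta_+c_1+\theta_-c_2+\theta'c_3,\qquad c_2'=\theta_-c_1+\theta_+c_2+\theta'c_4,$$

$$c_3'=\theta'c_1-\theta_+c_3-\theta_-c_4,\qquad c_4'=\theta'c_2-\theta_-c_3-\theta_+c_4 .$$

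Let $\sigma_n'$ and $\sigma_n''$ be the states of $c_1'$ and $c_3'$. Those of $c_2'$ and $c_4'$ are their conjugates. Entropy is subadditive for even fermionic states [17], so $S(\sigma_n')+S(\sigma_n'')\ge S(\sigma)+S(\omega_+)$. Since $F(\sigma_n')\ge F(\rho)$,

$$F(\sigma)-F(\rho)+y_n\ge F(\sigma_n'')-F(\omega_+),\qquad y_n=\langle H\rangle_{\sigma_n'}+\langle H\rangle_{\sigma_n''}-\langle H\rangle_\sigma-\langle H\rangle_{\omega_+}.\tag{16}$$

*The splicing cost.* Because $H$ is real, $y_n$ depends only on the restriction of $\sigma$ to the corridor $n<\varrho<n+1$. Its kinetic part is the expectation, in $\sigma$ plus that in $\omega_+$, of $-\frac12\sum[\theta_j,[\theta_j,h]]$, with $\theta_j$ running over $\theta_+,\theta_-,\theta'$.

For a term $W_b$ with ends $x,y$ (equal for a site), both outputs mix $\sigma$ with $\omega_{s(b)}$, up to conjugation. Mixing $\omega_\pm$ with itself multiplies its $xy$ covariance by $\cos(\vartheta_x-\vartheta_y)=1-O(a^2\beta_n^2)$. Reordering $a^{-1}W_b$ relative to this covariance costs $O(a\beta_n^2)$. After that, the expectation of each Wick monomial is its value in $\sigma$ times one factor $\theta$ per field, or one factor $\theta'$ for the other output. The quadratic terms cancel to the same accuracy.

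With $g_{n,b}=1-\theta_x^2\theta_y^2-\theta_x'^2\theta_y'^2$, Lemma 1 now gives

$$y_n\le C_1\sum_x\beta_{n,x}^2\langle K_x\rangle-\langle W[g_n]\rangle .\tag{17}$$

The right side may be evaluated in any state that agrees with $\sigma$ on the corridor.

*The discarded state.* The state $\sigma_n''$ agrees with $\sigma$ on $\varrho<n+\frac13$, which contains all the earlier corridors. It agrees with $\omega_{s(b)}$ on each $b$ in $\varrho>n+\frac23$. Let $\chi=\sin\vartheta_{n+1}$, and let $\Lambda_n$ be the set of cells meeting $\varrho<n+2$. By (7) and Lemma 1(b), in the state $\sigma_n''$,

$$F(\sigma_n'')-F(\omega_+)\ge F_s+\langle W[\chi]\rangle-o(1)\sum_{x\in\Lambda_n}\langle K_x\rangle .\tag{18}$$

Apply (9) to $\sigma_n''$, with $g=\sum_{j<n}g_j$ and $w=C_1\sum_{j<n}\beta_j^2+\epsilon1_{\Lambda_n}$, which is at most 1 for small $\eta,\epsilon$. Penalize only those cells of $Z$ that lie in $\varrho<n+\frac13$. Then $n_g\le|\Lambda_n|$, and $n_g=0$ if $\Lambda_n\subset Z$. Combining with (16)–(18),

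$$F(\sigma)-F(\rho)+\frac{\langle\Pi_Z\rangle_\sigma}a+y_n-c_0\sum_{j<n}y_j\ \ge\ \frac{c_0|\partial s|}a-C_1a\sum_{j<n}\sum_x\beta_{j,x}^2-\frac{n_g+C\epsilon|\Lambda_n|}a .$$

*Averaging.* Average over $n\ge1$ with weights $c_0(1+c_0)^{-n}$. On a finite torus $y_n=0$ for large $n$, and the terms in $y$ telescope to zero. The average of the first error is at most

$$\frac Ca\,\eta^2\!\int\frac{\varrho^2(1+c_0)^{-\varrho}}{\delta^2}\,d^2y\ \lesssim\ \frac{\eta^2}a\int\delta^{-2-2\eta}\,d^2y\ \lesssim\ \frac{\eta\,|\partial s|}a .$$

Fix $\eta$ so that this is below $c_0|\partial s|/4a$. Since $|\Lambda_n|\le C_\eta(n+3)^{1/\eta}|\partial s|$ grows only polynomially, the average of the last error is also below $c_0|\partial s|/4a$ once $R$ is large and $\epsilon$ is small. ∎

### Long-range order

To turn (15) into a probability we use a form of the energy–entropy balance [18]. Let $0\le f\le1$ be an even operator, and put $\mathsf p=\langle f^2\rangle_\rho$ and $\sigma=f\rho f/\mathsf p$. The state $\tilde\sigma=\rho^{1/2}f^2\rho^{1/2}/\mathsf p$ has the same entropy as $\sigma$, and $\tilde\sigma\le\rho/\mathsf p$. Operator monotonicity of the logarithm gives $F(\tilde\sigma)-F(\rho)\le-T\log\mathsf p$. Hence

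$$F(\sigma)-F(\rho)\le-T\log\mathsf p+\langle[f,[H,f]]\rangle_\rho/2\mathsf p .\tag{19}$$

Take $f=e^{-\mu\Pi_Z/2}$, with $\mu$ large and fixed. The last term of (19) equals $\langle H-\frac12(fHf^{-1}+f^{-1}Hf)\rangle_\sigma$. Each term of $H$ meets the support of at most one $X_B$, so this is a sum over $B\in Z$. In the eigenbasis of $X_B$, the summand is $[X_B,[X_B,H]]$ multiplied entrywise by a smooth function of the two eigenvalues. Expanding that function in a Fourier series bounds the summand by $C_\mu\|[X_B,[X_B,H]]\|$.

The kinetic part of this double commutator is $O(a)$. The interaction part is at most $Ca^{-1}\|x_B\|\sum_y\|x_B\delta_y\|\lesssim\ell\|x_B\|_2\lesssim a^{-1/2}$. Convexity of $\log\mathsf p$ in $\mu$ also gives $\mu\langle\Pi_Z\rangle_\sigma\le-\log\mathsf p$. So (15) and (19) imply

$$\tfrac12c_0|\partial s|\le-(aT+\mu^{-1})\log\mathsf p+C_\mu R^2a^{1/2}|\partial s| .$$

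For small $a$, the joint distribution of the $X_B$ in $\rho$ therefore satisfies

$${\rm Prob}\big(s_BX_B\ge0\ {\rm for\ all}\ B\in Z\big)\le\mathsf p\le e^{-c_0\mu|\partial s|/4}.\tag{20}$$

Now let $s$ be the random pattern of signs of the $X_B$, with ties broken by fair coins. Link two edges of $\partial s$ if they are within $10R$ cell lengths. At most $C^n$ of the resulting clusters have $n$ edges and contain a given edge. Call a cluster *small* if it fits in a box of side $L/4$, and *large* otherwise.

A small cluster is the boundary of a pattern that agrees with $s$ on its $R$-neighborhood, up to one overall sign. The same holds for the union of all large clusters: flip the interiors of the small clusters, none of which can contain a large one. In either case (20) bounds the probability of a given set of $n$ edges by $2e^{-c_0\mu n/4}$.

A large cluster has $\gtrsim L/\ell$ edges, so the probability that one exists tends to 0 as $L\to\infty$. Without one, $s_B\ne s_{B'}$ requires a small cluster surrounding $B$ or $B'$. This has probability at most $C\sum_{n\ge4}nC^ne^{-c_0\mu n/4}$.

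Let $\bar s$ be the average over cells of the operators ${\rm sgn}X_B$. We have shown that for any $\epsilon>0$, small $a$ and large $L$,

$$\langle\bar s^{\,2}\rangle_\rho\ge1-\epsilon .$$

It remains to evaluate the current. In (19) take $f$ to be a smooth function of $\bar s$, equal to 0 for $\bar s\le0$ and to 1 for $\bar s\ge\frac12$. Conjugation symmetry gives $\mathsf p\ge\frac12-\epsilon$. In the resulting state $\sigma$, the expected fraction of cells with $X_B<0$ is $O(\epsilon)$. Since $\|[\bar s,H]\|$ is bounded in $L$, (19) shows that $F(\sigma)\le F(\omega_+)$ up to a term bounded in $L$.

Use (18) on the whole torus, with $s\equiv+$ and $\chi=1$. The last assertion of Lemma 3, with $w=\epsilon$ and $\delta=\pm\sqrt\epsilon$, gives

$$|{\rm Tr}A(\Gamma-\Gamma_+)|\lesssim\sqrt\epsilon\,aL^2 .\tag{21}$$

In particular $|\langle\mathcal O\rangle_\sigma|\ge(1-C\sqrt\epsilon)j_*$. Finally $f(\bar s)^2+f(-\bar s)^2\le1$ and $\|[f,\mathcal O]\|\to0$ as $L\to\infty$, so

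$$\liminf_L\langle\mathcal O^2\rangle_\rho\ge\liminf_L2\langle\mathcal Of^2\mathcal O\rangle_\rho\ge\liminf_L2\mathsf p\,\langle\mathcal O\rangle_\sigma^2\ge(1-C\sqrt\epsilon)\,j_*^2 .$$

This proves the theorem. ∎

## 2. Comments

1. The operator $\mathcal O$ is a spin singlet, odd under time reversal and under a unit translation, so both symmetries are spontaneously broken. In the original units the order persists up to temperatures of order $\lambda^{m/(m-1)}$, and its size is of order $\lambda^{1/(m-1)}$. By (21), the site and bond expectations in the selected phase agree on average with those of the mean-field state, to leading order in $a$. No translation invariance or trial form was assumed for the competing states.

2. The threshold $\lambda_0$ does not depend on $T\le T_1$. The ergodic decomposition of an infinite-volume limit of $\rho$ contains a periodic equilibrium state with staggered circulation at least $\sqrt{1-\varepsilon}\,j_*$. Limits of such states as $T\to0$ are ground states [18]. So the model also has current-carrying ground states.

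3. Exact nesting is not needed. A chemical potential, or a real change of the nearest-neighbor hopping, enters the proof in the same way as the last term of (7). The argument only needs that term to be smaller than a fixed constant. The theorem therefore survives such perturbations up to size $c\lambda^{m/(m-1)}$ in the original units, with $c$ depending on $\varepsilon$.

4. At $J=0$ and $\kappa=1$ the window in (5) closes onto $U=4V$, the marginal line found in [1]. There the exchange was introduced to favor the singlet over the triplet, and fluctuations were invoked to beat the antiferromagnet. In our model the exchange does both, and opens a window whose width in $U$ tends to $4J$ as $r\to1$.

5. The theorem does not cover the nearest-neighbor band $m=r=1$ of [1], which remains open, or the case $J=0$. We need $m\ge5$ in Lemma 1(b), so that modes far from the Fermi curve contribute less than the condensation energy. We need $r<1$ so that the Fermi curve is smooth and has no straight pieces. The $\pi/2$ rotation is then not a symmetry, so its breaking is not addressed. The approach of $\kappa$ to 1 is only logarithmic in $1-r$, and we have not estimated $\lambda_0$.
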